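\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\fn}{\operatorname{FN}}
\newcommand{\sfn}{\operatorname{SFN}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rc}{\leqslant_{\mathrm{rc}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
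\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title[Freese--Nation algebras without measures]{Freese--Nation algebras and openly generated compacta without strictly positive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 06E05, 28A60; Secondary 03E05, 46B03, 54G05}
\keywords{Boolean algebra, projective Boolean algebra, strong Freese--Nation property, openly generated compactum, strictly positive measure, exhaustive submeasure, Grothendieck space}

\begin{document}

\begin{abstract}
We construct in ZFC a Boolean algebra with the strong Freese--Nation property which carries no strictly positive measure. Its Stone space is an openly generated ($\kappa$-metrisable) compactum in which every Radon measure has nowhere dense, extremally disconnected support. The continuous functions on it form a Grothendieck space with no equivalent strictly convex norm. Such algebras exist at every finite level of Milovich's hierarchy leading from the strong Freese--Nation property to projectivity, and under GCH our examples have the least possible cardinality at each level. It also follows that ZFC does not decide whether all openly generated compacta of weight continuum are separable.
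\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra $A$ has the \emph{Freese--Nation property} $(\fn)$ if one can attach a finite set $f(a)\subseteq A$ to each $a\in A$ so that $f(a)\cap f(b)$ meets the interval $[a,b]$ whenever $a\leqslant b$. Projective algebras, that is, retracts of free algebras, have this property \cite{FreeseNation}. Under Stone duality, projective algebras correspond to zero-dimensional Dugundji compacta, and algebras with $(\fn)$ to zero-dimensional openly generated, or $\kappa$-metrisable, compacta \cite{HaydonDugundji,HeindorfShapiro,ShchepinKappa,ShchepinFunctors}. The two classes of algebras agree up to cardinality $\aleph_1$. Beyond that, the basic problem of the subject is to decide how much of the behaviour of free algebras is forced by finite interpolation.

Several conditions lie between $(\fn)$ and projectivity. Heindorf and Shapiro introduced the \emph{strong Freese--Nation property} $(\sfn)$, which asks for a cofinal family of pairwise commuting finite subalgebras \cite{HeindorfShapiro}. Milovich separated it from $(\fn)$ \cite{MilovichSFN} and defined its $d$-ary versions $(\sfn_d)$ \cite{MilovichTeam}, so that
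\[
 \text{projective}\Longrightarrow\cdots\Longrightarrow(\sfn_3)
 \Longrightarrow(\sfn_2)=(\sfn)\Longrightarrow(\fn).
\]
By his results, the conditions $(\sfn_d)$ taken together are equivalent to projectivity. Recently Kania, Kucharski and Turek \cite{KKT} characterised projective and weakly projective algebras by a coherent form of $(\fn)$ on a base and on a $\pi$-base, respectively.

The closest earlier results in the opposite direction are the following. Shapiro proved that the hyperspace of $2^{\omega_2}$ is not dyadic \cite{Shapiro}, so an algebra with $(\fn)$ need not embed in a free algebra. Heindorf and Shapiro constructed an algebra with $(\fn)$ which is not a Cohen algebra \cite[6.3.2]{HeindorfShapiro}. Balcar, Jech and Zapletal found a semi-Cohen algebra with no regular embedding in a Cohen algebra \cite{BJZ}, and Milovich obtained non-projective algebras at the finite levels of his hierarchy from spaces of hypergraphs \cite{MilovichTeam}.

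These theorems leave room for a much coarser resemblance to free algebras. Every subalgebra of a free algebra or of a Cohen algebra carries a strictly positive finitely additive measure, and so does Shapiro's example. Every algebra with $(\fn)$ satisfies the countable chain condition, and each of its subalgebras of cardinality at most $\aleph_1$ carries such a measure. One might therefore expect the chain condition always to come from a measure. Our first result shows that it need not.

\begin{theoremA}
There is a Boolean algebra of cardinality $2^{\aleph_1}$ which has the strong Freese--Nation property and carries no strictly positive measure. Consequently, there is an openly generated compactum which is not the support of any Radon measure.
\end{theoremA}

No additional axioms are used. We know of no earlier example, even a consistent one, and even in the larger class of semi-Cohen algebras.

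Theorem~A comes from a much stronger statement. An infinite algebra with $(\fn)$ is never complete. We show that it can nevertheless be complete modulo the null ideal of \emph{every} measure, and that no finite level of the hierarchy prevents this. Write $\beth_0(\aleph_1)=\aleph_1$ and $\beth_{n+1}(\aleph_1)=2^{\beth_n(\aleph_1)}$.

\begin{theoremB}
For every $n\geqslant1$ there is an atomless Boolean algebra $B$ of cardinality $\beth_n(\aleph_1)$ with the following properties.
\begin{enumerate}
\item $B$ has $(\sfn_{n+1})$, and each subset of $B$ of cardinality at most $\aleph_n$ lies in a projective, relatively complete subalgebra.
\item The quotient of $B$ by the null ideal of any exhaustive submeasure is complete.
\item The null ideal of every exhaustive submeasure on $B$ is dense in $B$.
\end{enumerate}
\end{theoremB}

In particular, $B$ admits no embedding at all, regular or otherwise, in a weakly projective algebra or in a Maharam algebra. Under GCH we have $|B|=\aleph_{n+1}$, and every smaller algebra with $(\sfn_{n+1})$ is projective. The examples are also plentiful: every algebra with $(\sfn_{n+1})$ is a relatively complete subalgebra of one satisfying (1)--(3).

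The third result describes the Stone spaces. Recall that a Banach space is a \emph{Grothendieck space} if every weak$^*$ null sequence in its dual is weakly null.

\begin{theoremC}
For every $n\geqslant1$ there is a zero-dimensional openly generated compactum $K$ of weight $\beth_n(\aleph_1)$ with the following properties.
\begin{enumerate}
\item The support of every Radon measure on $K$ is nowhere dense and extremally disconnected.
\item $C(K)$ is a Grothendieck space and has no equivalent strictly convex norm.
\item Every closed subspace of $C(K)$ of density at most $\aleph_n$ has an equivalent strictly convex norm, and is a Grothendieck space only if it is reflexive.
\end{enumerate}
\end{theoremC}

The idea of the construction is as follows. Separating all countable gaps would destroy $(\fn)$. Instead we attach to each gap many $\omega_1$-sequences of candidate separators. A single candidate is unconstrained, but two candidates from one sequence may be wrong simultaneously only on a prescribed exceptional set. There is a sequence for every admissible choice of exceptional sets. Hence, for any given measure, one of the sequences has very small exceptional sets, and then all but countably many of its members are right almost everywhere. On the other hand, the exceptional sets leave enough freedom to amalgamate any $n+1$ finite pieces of the algebra.

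Three ingredients have well-known antecedents. The exceptional sets come from slaloms, as in localisation forcing \cite{BartoszynskiJudah}; bounded-width constraints of this kind are a classical source of algebras without measures \cite{Gaifman,Todorcevic}. The pigeonhole argument behind amalgamation adapts the one used for Milovich's hypergraph spaces. Lemma~\ref{lem:guess} is the diagonal argument familiar from hat-guessing problems and from Shelah's $n$-dimensional black box \cite{Shelah}.

Section~\ref{sec:prelim} collects what we need about commuting subalgebras and submeasures. Section~\ref{sec:gap} contains the main construction, which treats a single gap. In Section~\ref{sec:algebra} we iterate it and obtain Theorems~A and~B. Section~\ref{sec:dual} contains the proof of Theorem~C, the independence result on separability, and two open problems.

\section{Preliminaries}\label{sec:prelim}

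Boolean algebras are assumed to be non-trivial, except possibly for quotients. We write $a-b$ for $a\wedge-b$, $\langle S\rangle$ for the subalgebra generated by $S$, and $A\rest b$ for the relative algebra below $b$. Points of the Stone space $\Ult(A)$ are treated as homomorphisms $A\to\{0,1\}$. A subalgebra $D$ of $A$ is \emph{relatively complete}, written $D\rc A$, if each element of $A$ has a least upper bound in $D$.

\begin{definition}[{\cite{MilovichTeam}}]\label{def:sfn}
Let $2\leqslant d<\omega$. Subalgebras $C_1,\ldots,C_d$ of $A$ \emph{commute} if, whenever $p_1,\ldots,p_d\in\Ult(A)$ and $p_i$ agrees with $p_j$ on $C_i\cap C_j$ for all $i,j$, some $p\in\Ult(A)$ agrees with $p_i$ on $C_i$ for every $i$.

A \emph{$d$-witness} for $A$ is a family $\calC$ of finite subalgebras such that every finite subset of $A$ lies in a member of $\calC$, and any $d$ members of $\calC$, not necessarily distinct, commute. The algebra $A$ has $(\sfn_d)$ if it has a $d$-witness.
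\end{definition}

Since ultrafilters extend from subalgebras, commutation does not depend on the ambient algebra. A $d$-witness is also a $d'$-witness for $2\leqslant d'\leqslant d$. The next lemma is essentially contained in \cite{MilovichTeam}, and we give its short proof.

\begin{lemma}\label{lem:rc}
Let $n\geqslant1$ and let $\calC$ be an $(n+1)$-witness for $A$. If each of the subalgebras $D_1,\ldots,D_n$ is the union of a subfamily of $\calC$, then $\langle D_1\cup\cdots\cup D_n\rangle\rc A$.
\end{lemma}

\begin{proof}
Put $D=\langle D_1\cup\cdots\cup D_n\rangle$. Let $a\in C\in\calC$, and let $y$ be the least element of the finite algebra $C\cap D$ above $a$. Suppose that $y$ is not the least element of $D$ above $a$. Then some $b\in D$ satisfies $a\wedge b=0<y\wedge b$. By distributivity we may assume that $b=b_1\wedge\cdots\wedge b_n$, where $b_i\in C_i\subseteq D_i$ and $C_i\in\calC$.

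Choose $q\in\Ult(A)$ with $q(y\wedge b)=1$. The atom of $C\cap D$ on which $q$ takes the value $1$ lies below $y$, so it meets $a$. Hence some $p\in\Ult(A)$ with $p(a)=1$ agrees with $q$ on $C\cap D$. Apply commutation of $C,C_1,\ldots,C_n$ to the points $p,q,\ldots,q$. The resulting point takes the value $1$ on $a\wedge b=0$, which is absurd.
\end{proof}

We use the following case of the main theorem of \cite{MilovichTeam}. A subalgebra $D$ is \emph{$f$-closed} if $f(a)\subseteq D$ for all $a\in D$.

\begin{theorem}[Milovich]\label{thm:milovich}
Let $n\geqslant1$ and $|A|\leqslant\aleph_n$. Suppose that there is a map $f\colon A\to[A]^{<\omega}$ such that any $n$ $f$-closed subalgebras, not necessarily distinct, generate a relatively complete subalgebra of $A$. Then $A$ is projective.
\end{theorem}

\begin{corollary}\label{cor:small}
Let $A$ have $(\sfn_{n+1})$, where $n\geqslant1$.
\begin{enumerate}
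\item Every $S\subseteq A$ with $|S|\leqslant\aleph_n$ lies in a projective subalgebra $D\rc A$ with $|D|\leqslant|S|+\aleph_0$.
\item No infinite relative algebra $A\rest b$ is complete.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\calC$ be an $(n+1)$-witness, and for each finite $s\subseteq A$ choose $C(s)\in\calC$ containing $s$. Let $D$ be the least set which contains $S$ and contains $C(s)$ for each of its finite subsets $s$. Then $D$ is a subalgebra of the required size, and the members of $\calC$ contained in $D$ form an $(n+1)$-witness for $D$. Lemma~\ref{lem:rc} gives $D\rc A$. Applied inside $D$, the same lemma shows that $f(a)=C(\{a\})$ satisfies the hypothesis of Theorem~\ref{thm:milovich}.

(2) Choose pairwise disjoint non-zero elements $b_i\leqslant b$ for $i<\omega$, and a countable $D\rc A$ containing them. Suppose that $A\rest b$ is complete. For $P\subseteq\omega$, the least element of $D$ above $\bigvee_{i\in P}b_i$ lies above $b_i$ for $i\in P$ and below $-b_i$ for $i\notin P$. This gives uncountably many elements of $D$.
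\end{proof}

A \emph{submeasure} on $A$ is a monotone function $\nu\colon A\to[0,\infty)$ with $\nu(0)=0$ and $\nu(a\vee b)\leqslant\nu(a)+\nu(b)$. Its \emph{null ideal} is $\calN(\nu)=\{a:\nu(a)=0\}$, and $\nu$ is \emph{strictly positive} if $\calN(\nu)=\{0\}$. It is \emph{exhaustive} if $\nu(a_i)\to0$ for every pairwise disjoint sequence $(a_i)$. By a \emph{measure} on $A$ we mean a finitely additive submeasure. Every measure is exhaustive.

\begin{lemma}\label{lem:order}
Let $\nu$ be an exhaustive submeasure on $A$ and let $m<\omega$. If any $m+1$ terms of a sequence $(u_j)_{j<\omega}$ have zero meet, then $\nu(u_j)\to0$.
\end{lemma}

\begin{proof}
For $i<m$, let $u_j^i$ be the part of $u_j$ on which exactly $i$ of $u_0,\ldots,u_{j-1}$ hold. Then $u_j=\bigvee_{i<m}u_j^i$, and for fixed $i$ the sequence $(u_j^i)_{j<\omega}$ is pairwise disjoint.
\end{proof}

\begin{definition}
A \emph{gap} in $A$ is a pair of non-decreasing sequences $(a_m)_{m<\omega}$, $(c_m)_{m<\omega}$ with $a_m\wedge c_m=0$ for all $m$. We do not require it to be unseparated. An element $x$ \emph{separates the gap modulo $\nu$} if
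\[
 \nu(a_m-x)=\nu(c_m\wedge x)=0\qquad(m<\omega).
\]
\end{definition}

\begin{lemma}\label{lem:complete}
Let $\nu$ be an exhaustive submeasure on $A$. If every gap in $A$ is separated modulo $\nu$ by an element of $A$, then $A/\calN(\nu)$ is complete.
\end{lemma}

\begin{proof}
Put $Q=A/\calN(\nu)$. Countable disjoint families in $Q$ lift to disjoint families in $A$. Thus $\nu$ induces a strictly positive exhaustive submeasure on $Q$, and $Q$ satisfies the countable chain condition.

Let $S\subseteq Q$. Take a maximal disjoint family $P$ of non-zero elements each lying below a member of $S$. Then $P$ and $S$ have the same upper bounds. Extend $P$ to a maximal antichain $P\cup R$, with $P\cap R=\emptyset$, and lift this countable antichain to a disjoint family in $A$. The partial joins of the lifts of $P$ and of $R$ form a gap. So some $x\in Q$ lies above all members of $P$ and is disjoint from all members of $R$. If $y$ is another upper bound of $P$, then $x-y$ is disjoint from every member of $P\cup R$, and hence is zero. Therefore $x=\sup S$.
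\end{proof}

\section{Separating a gap modulo every submeasure}\label{sec:gap}

Fix $n\geqslant1$ and put $\lambda=\beth_n(\aleph_1)$. Let $E=[\omega_1]^2$, and choose $e\colon E\to\omega$ so that
\begin{equation}\label{eq:e}
 \text{for each }\eta<\omega_1,\text{ the map }\xi\mapsto e(\{\xi,\eta\})\text{ is injective on }\{\xi:\xi<\eta\}.
\end{equation}

For $k=1,\ldots,n$, let $G_k$ be the set of all functions
\[
 G_1\times\cdots\times G_{k-1}\longrightarrow\omega^E,
\]
the empty product being a singleton. Then $|G_k|=\beth_k(\aleph_1)$, so $G=G_1\times\cdots\times G_n$ has cardinality $\lambda$. For $g=(g_1,\ldots,g_n)\in G$ and $\varepsilon\in E$ put
\[
 j_k(g,\varepsilon)=g_k(g_1,\ldots,g_{k-1})(\varepsilon),
 \qquad
 \ell_k(g)=\{g'\in G:g'_i=g_i\text{ for all }i\neq k\}.
\]
We call $\ell_k(g)$ the \emph{line} through $g$ in direction $k$, and write $\calL$ for the set of all lines. A line determines its direction. In the case $n=1$, which suffices for Theorem~A, the set $G$ is just $\omega^E$ and the only line is $G$ itself.

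\begin{lemma}\label{lem:guess}
For every $h\colon\calL\times E\to\omega$ there is $g\in G$ such that
\[
 j_k(g,\varepsilon)=h(\ell_k(g),\varepsilon)\qquad(1\leqslant k\leqslant n,\ \varepsilon\in E).
\]
\end{lemma}

\begin{proof}
Choose $g_n,g_{n-1},\ldots,g_1$ in this order. Given $g_{k+1},\ldots,g_n$, define $g_k(y_1,\ldots,y_{k-1})$ to be the function $h(\ell,\cdot)$, where
\[
 \ell=\{(y_1,\ldots,y_{k-1},y,g_{k+1},\ldots,g_n):y\in G_k\}.
\]
When $(y_1,\ldots,y_{k-1})=(g_1,\ldots,g_{k-1})$, this line is $\ell_k(g)$.
\end{proof}

For the rest of the section, fix a Boolean algebra $A$ and a gap $(a_m),(c_m)$ in $A$. Let $V$ be a set of distinct new symbols
\[
 x(g,\xi)\quad(g\in G,\ \xi<\omega_1),
 \qquad
 u(\ell,\varepsilon,j)\quad(\ell\in\calL,\ \varepsilon\in E,\ j<\omega).
\]
The symbols $x(g,\xi)$ will be the candidate separators, and the others will form the exceptional sets. We abbreviate
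\[
 u_k(g,\varepsilon)=u\bigl(\ell_k(g),\varepsilon,j_k(g,\varepsilon)\bigr).
\]
A point of $\Ult(A)\times2^V$ is regarded as a function $p\colon A\cup V\to\{0,1\}$.

\begin{definition}\label{def:extension}
Let $Z$ be the set of all $p\in\Ult(A)\times2^V$ which obey the following rules.
\begin{enumerate}
\item[(R1)] For each $\ell\in\calL$ and $\varepsilon\in E$, there are at most $e(\varepsilon)$ numbers $j$ with $p(u(\ell,\varepsilon,j))=1$.
\item[(R2)] Let $g\in G$, $\varepsilon=\{\xi,\eta\}\in E$ and $m=e(\varepsilon)$. If
\[
 p(a_m)=1\quad\text{and}\quad p(x(g,\xi))=p(x(g,\eta))=0,
\]
or if
\[
 p(c_m)=1\quad\text{and}\quad p(x(g,\xi))=p(x(g,\eta))=1,
\]
then $p(u_k(g,\varepsilon))=1$ for some $k\in\{1,\ldots,n\}$.
\end{enumerate}
A violation of either rule is witnessed by finitely many values of $p$, so $Z$ is closed. We call $A'=\Clop(Z)$ the \emph{extension of $A$ along the gap}.
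\end{definition}

For $v\in A\cup V$ we also write $v$ for the clopen set $\{p\in Z:p(v)=1\}$. These sets generate $A'$, and we identify $\Ult(A')$ with $Z$.

Define the \emph{default value} at $z\in\Ult(A)$ by $\delta(z)=1$ if $z(a_m)=1$ for some $m$, and $\delta(z)=0$ otherwise. If $z(c_m)=1$ for some $m$, then $\delta(z)=0$, since $c_m$ is disjoint from every $a_i$. Hence, for any $p\in\Ult(A)\times 2^V$ extending $z$,
\begin{equation}\label{eq:default}
 \text{if }p(x(g,\xi))=\delta(z)\text{ or }p(x(g,\eta))=\delta(z),
 \text{ then (R2) holds for }g\text{ and }\{\xi,\eta\}.
\end{equation}

\begin{lemma}\label{lem:basic}
The natural homomorphism $A\to A'$ is an embedding, no element of $A$ is an atom of $A'$, and $|A'|=|A|+\lambda$.
\end{lemma}

\begin{proof}
Extend $z\in\Ult(A)$ by giving every $u$-symbol the value $0$ and every $x$-symbol the value $\delta(z)$. By \eqref{eq:default}, this point lies in $Z$, and so does any point obtained from it by changing the value of a single $x$-symbol. Thus $Z$ projects onto $\Ult(A)$, each $x(g,\xi)$ splits every non-zero element of $A$, and the $\lambda$ elements $x(g,\xi)$ are distinct. Finally, $|V|=\lambda$.
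\end{proof}

From now on $A$ is treated as a subalgebra of $A'$. The two propositions below are the core of the paper.

\begin{proposition}\label{prop:witness}
Every $(n+1)$-witness for $A$ is contained in an $(n+1)$-witness for $A'$.
\end{proposition}

\begin{proof}
Let $\calC$ be an $(n+1)$-witness for $A$. A \emph{frame} is a quadruple $t=(C,T,F,N)$, where $C\in\calC$, the set $T\subseteq G$ is a product of non-empty finite subsets of $G_1,\ldots,G_n$, the set $F\subseteq\omega_1$ is finite, $N<\omega$, and the following hold.
\begin{enumerate}
\item[(F1)] If $\eta\in F$, $\xi<\eta$ and $e(\{\xi,\eta\})<(n+1)|T|$, then $\xi\in F$.
\item[(F2)] $j_k(g,\varepsilon)<N$ for all $g\in T$, $\varepsilon\in[F]^2$ and $1\leqslant k\leqslant n$.
\item[(F3)] $a_{e(\varepsilon)},c_{e(\varepsilon)}\in C$ for all $\varepsilon\in[F]^2$.
\end{enumerate}
We say that $t$ \emph{covers} $(g,\xi)\in G\times\omega_1$ if $g\in T$ and $\xi\in F$. It \emph{covers} $(\ell,\varepsilon)\in\calL\times E$ if $\ell\cap T\neq\emptyset$ and $\varepsilon\subseteq F$. Put
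\[
 V_t=\{x(g,\xi):t\text{ covers }(g,\xi)\}
 \cup\{u(\ell,\varepsilon,j):t\text{ covers }(\ell,\varepsilon),\ j<N\}.
\]
Only finitely many lines meet $T$, so $A_t=\langle C\cup V_t\rangle$ is a finite subalgebra of $A'$. We show that $\calC'=\{A_t:t\text{ is a frame}\}$ is the required witness. Frames with $F=\emptyset$ show that $\calC\subseteq\calC'$.

\smallskip
\emph{Cofinality.} Let finitely many elements of $A\cup V$ be given. First choose $T$ containing all the points of $G$, and meeting all the lines, which occur in the given symbols. Next, close the finite set of ordinals occurring in them under (F1). By \eqref{eq:e}, each ordinal calls for only finitely many others, all smaller than itself, so the closure $F$ is finite by K\"onig's lemma. Finally choose $N$ and $C$ large enough to satisfy (F2) and (F3) and to put the given elements in $C\cup V_t$.

\smallskip
\emph{Definition of the amalgam.} Let $t_i=(C^i,T^i,F^i,N^i)$ be frames and let $p_i\in Z$, for $0\leqslant i\leqslant n$. Assume that $p_i$ and $p_{i'}$ agree on $A_{t_i}\cap A_{t_{i'}}$ for all $i,i'$. We must find $p\in Z$ which agrees with each $p_i$ on $C^i\cup V_{t_i}$.

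Since $C^0,\ldots,C^n$ commute, some $z\in\Ult(A)$ agrees with each $p_i$ on $C^i$. Call a pair \emph{covered} if at least one $t_i$ covers it. Let $p$ equal $z$ on $A$ and equal $p_i$ on $V_{t_i}$; the latter prescriptions are compatible by assumption. The remaining values are defined as follows.
\begin{enumerate}
\item[(a)] If $(g,\xi)$ is not covered, put $p(x(g,\xi))=\delta(z)$.
\item[(b)] If $(\ell,\varepsilon)$ is covered, give the value $0$ to those $u(\ell,\varepsilon,j)$ which belong to no $V_{t_i}$.
\item[(c)] Suppose that $(\ell,\varepsilon)$ is not covered. Let $k$ be the direction of $\ell$ and let $\eta=\max\varepsilon$. Put $p(u(\ell,\varepsilon,j))=1$ if and only if $j=j_k(g,\varepsilon)$ for some $g\in\ell$ such that $(g,\eta)$ is covered.
\end{enumerate}

\smallskip
\emph{Verification of} (R1). Fix $\ell$ and $\varepsilon=\{\xi,\eta\}$ with $\xi<\eta$. If $(\ell,\varepsilon)$ is covered, choose among the frames covering it a frame $t_i$ with the largest $N^i$. Then $p(u(\ell,\varepsilon,j))$ equals $p_i(u(\ell,\varepsilon,j))$ for $j<N^i$ and equals $0$ for $j\geqslant N^i$. So the bound is inherited from $p_i$.

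Suppose that $(\ell,\varepsilon)$ is not covered, and let
\[
 I=\{i\leqslant n:\eta\in F^i\text{ and }\ell\cap T^i\neq\emptyset\}.
\]
For $i\in I$ we have $\xi\notin F^i$, because $t_i$ does not cover $(\ell,\varepsilon)$. By (F1), $|T^i|\leqslant e(\varepsilon)/(n+1)$. Every $g$ used in (c) belongs to $T^i$ for some $i\in I$. Hence (c) assigns the value $1$ at most $\sum_{i\in I}|T^i|\leqslant e(\varepsilon)$ times.

\smallskip
\emph{Verification of} (R2). Fix $g$ and $\varepsilon=\{\xi,\eta\}$ with $\xi<\eta$, and consider the $n+2$ pairs
\begin{equation}\label{eq:faces}
 (g,\xi),\quad(g,\eta),\quad(\ell_1(g),\varepsilon),\quad\ldots,\quad(\ell_n(g),\varepsilon).
\end{equation}
If one of the first two is not covered, then (R2) holds by (a) and \eqref{eq:default}. If both are covered but some $(\ell_k(g),\varepsilon)$ is not, then $p(u_k(g,\varepsilon))=1$ by (c), and (R2) holds again.

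In the remaining case all $n+2$ pairs are covered. There are only $n+1$ frames, so one frame $t_i$ covers two of them. We claim that $g\in T^i$ and $\varepsilon\subseteq F^i$. This is immediate if at least one of the two is $(g,\xi)$ or $(g,\eta)$. Otherwise $\varepsilon\subseteq F^i$, and $T^i$ meets two lines through $g$ in different directions. As $T^i$ is a product, each coordinate of $g$ then belongs to the corresponding factor of $T^i$. This proves the claim.

Thus $t_i$ covers all the pairs in \eqref{eq:faces}. By (F2) and (F3), everything mentioned in this instance of (R2) belongs to $C^i\cup V_{t_i}$. On that set $p$ agrees with $p_i\in Z$, so the instance holds. Hence $p\in Z$, as required.
\end{proof}

\begin{proposition}\label{prop:separate}
For every exhaustive submeasure $\nu$ on $A'$ there is $g\in G$ such that $x(g,\xi)$ separates the gap modulo $\nu$ for all but countably many $\xi<\omega_1$.
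\end{proposition}

\begin{proof}
By (R1) and Lemma~\ref{lem:order}, for each $\ell$ and $\varepsilon$ there is $h(\ell,\varepsilon)<\omega$ with
\[
 \nu\bigl(u(\ell,\varepsilon,h(\ell,\varepsilon))\bigr)\leqslant2^{-e(\varepsilon)}.
\]
Let $g$ be given by Lemma~\ref{lem:guess} for this $h$. Put $x_\xi=x(g,\xi)$ and $w_\varepsilon=u_1(g,\varepsilon)\vee\cdots\vee u_n(g,\varepsilon)$. Then
\begin{equation}\label{eq:small}
 \nu(w_\varepsilon)\leqslant n2^{-e(\varepsilon)}\qquad(\varepsilon\in E).
\end{equation}

Fix $m<\omega$ and consider the errors $d_\xi=(a_m-x_\xi)\vee(c_m\wedge x_\xi)$. Since $a_m\wedge c_m=0$,
\[
 d_\xi\wedge d_\eta=\bigl(a_m-(x_\xi\vee x_\eta)\bigr)\vee(c_m\wedge x_\xi\wedge x_\eta).
\]
Both sides of the gap are non-decreasing, so (R2) gives
\begin{equation}\label{eq:overlap}
 d_\xi\wedge d_\eta\leqslant w_{\{\xi,\eta\}}\qquad\text{whenever }e(\{\xi,\eta\})\geqslant m.
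\end{equation}

We claim that for each $\rho>0$ the set $H=\{\xi:\nu(d_\xi)\geqslant\rho\}$ is finite. Suppose not, and choose an integer $L\geqslant m$ with $n2^{1-L}\leqslant\rho/2$. By \eqref{eq:e}, there is no set of $L+2$ ordinals on all of whose pairs $e<L$. Ramsey's theorem therefore gives $\xi_0<\xi_1<\cdots$ in $H$ with $e(\{\xi_r,\xi_s\})\geqslant L$ for all $r<s$. For fixed $s$ these values are distinct, again by \eqref{eq:e}. From \eqref{eq:small} and \eqref{eq:overlap} we obtain
\[
 \nu\Bigl(d_{\xi_s}\wedge\bigvee_{r<s}d_{\xi_r}\Bigr)
 \leqslant\sum_{r<s}n2^{-e(\{\xi_r,\xi_s\})}
 \leqslant n\sum_{i\geqslant L}2^{-i}\leqslant\frac\rho2 .
\]
So the pairwise disjoint elements $d_{\xi_s}-\bigvee_{r<s}d_{\xi_r}$ all have submeasure at least $\rho/2$. This contradicts exhaustivity and proves the claim.

For each $m$, then, only countably many of the errors are not null. Taking the union over $m<\omega$ completes the proof.
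\end{proof}

\section{Freese--Nation algebras without measures}\label{sec:algebra}

The extension $A'$ depends on the gap but not on a submeasure. It therefore serves all submeasures on all later extensions, and each gap has to be treated only once.

\begin{theorem}\label{thm:main}
Let $n\geqslant1$, let $\lambda=\beth_n(\aleph_1)$, and let $A$ have $(\sfn_{n+1})$. There is an atomless algebra $B$ such that
\[
 A\rc B,\qquad\lambda\leqslant|B|\leqslant(|A|+\lambda)^{\aleph_0},
\]
and $B$ has properties \textup{(1)--(3)} of Theorem~B.
\end{theorem}

\begin{proof}
Put $\theta=(|A|+\lambda)^{\aleph_0}$. We work with algebras equipped with an $(n+1)$-witness, and every extension is required to extend the witness. The union of a chain of such algebras is equipped with the union of the witnesses. This is again a witness, because any $n+1$ of its members belong to one witness in the chain.

Let $D$ be such an algebra with $|D|\leqslant\theta$. It has at least one and at most $\theta$ gaps. Well-order them and extend along each in turn, using Proposition~\ref{prop:witness} at successor steps and unions at limit steps. Call the result $D^*$. By Lemma~\ref{lem:basic}, we have $\lambda\leqslant|D^*|\leqslant\theta$, and no element of $D$ is an atom of $D^*$.

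Let $B_0=A$ and $B_{\alpha+1}=B_\alpha^*$, take unions at limits, and put $B=B_{\omega_1}$. Then $B$ is atomless, has $(\sfn_{n+1})$, and satisfies $\lambda\leqslant|B|\leqslant\theta$. The algebra $A$ is the union of a subfamily of the witness for $B$, so $A\rc B$ by Lemma~\ref{lem:rc}. Property (1) follows from Corollary~\ref{cor:small}(1).

Let $\nu$ be an exhaustive submeasure on $B$. Any gap in $B$ lies in some $B_\alpha$ with $\alpha<\omega_1$. One of the algebras formed between $B_\alpha$ and $B_{\alpha+1}$ is an extension along this gap. Applying Proposition~\ref{prop:separate} to the restriction of $\nu$ to that algebra, we find an element of $B$ which separates the gap modulo $\nu$. By Lemma~\ref{lem:complete}, $B/\calN(\nu)$ is complete. This is (2).

Suppose that some $b>0$ has no non-zero null element below it. Then the quotient map sends $B\rest b$ isomorphically onto a relative algebra of $B/\calN(\nu)$, so $B\rest b$ is complete. It is also infinite, as $B$ is atomless. This contradicts Corollary~\ref{cor:small}(2) and proves (3).
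\end{proof}

\begin{proof}[Proof of Theorems A and B]
For Theorem~B, apply Theorem~\ref{thm:main} to $A=\{0,1\}$ and note that $\lambda^{\aleph_0}=\lambda$. The first assertion of Theorem~A follows on taking $n=1$. For the second, recall that $(\sfn)$ implies $(\fn)$, and that the Stone space of an algebra with $(\fn)$ is openly generated \cite[Theorem~2.2.3]{HeindorfShapiro}. A Radon measure with full support would restrict to a strictly positive measure on the clopen algebra.
\end{proof}

Recall that an algebra is \emph{weakly projective} if it has a dense projective subalgebra; Cohen algebras are weakly projective \cite{HeindorfShapiro}. An algebra of uniform density is \emph{semi-Cohen} if it has a club of countable regular subalgebras \cite{BJZ}. A \emph{Maharam algebra} is a complete algebra with a strictly positive order-continuous submeasure; such a submeasure is exhaustive.

\begin{corollary}\label{cor:embedding}
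Let $B$ be as in Theorem~B and let $0<b\in B$. Then $B\rest b$ is not $\sigma$-centred, and it is not isomorphic to a subalgebra of any weakly projective algebra or of any Maharam algebra. In particular, there is a semi-Cohen algebra which is not isomorphic to a subalgebra of any Cohen algebra.
\end{corollary}

\begin{proof}
If $\nu$ were a strictly positive exhaustive submeasure on $B\rest b$, then $a\mapsto\nu(a\wedge b)$ would contradict Theorem~B(3). It remains to see that all the algebras listed carry such a submeasure. For Maharam algebras this is part of the definition, and for $\sigma$-centred algebras one takes a weighted sum of countably many two-valued measures. A projective algebra inherits a strictly positive measure from a free algebra. Measures extend from subalgebras, and an extension from a dense subalgebra remains strictly positive, which settles the weakly projective case.

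For the last assertion choose $b>0$ for which $B\rest b$ has least density. Then $B\rest b$ has uniform density. It inherits $(\fn)$ from $B$, so it has a club of countable relatively complete, and hence regular, subalgebras.
\end{proof}

\begin{remark}\label{rem:sharp}
The cardinalities in Theorems~A and~B cannot be lowered in ZFC. By Corollary~\ref{cor:small}, an algebra with $(\sfn_{n+1})$ and without a strictly positive measure has at least $\aleph_{n+1}$ elements, and GCH gives $\beth_n(\aleph_1)=\aleph_{n+1}$. Theorem~A is also sharp under Martin's axiom with $\mathfrak c>\aleph_1$. In that case $2^{\aleph_1}=\mathfrak c$, and every ccc algebra of cardinality less than $\mathfrak c$ is $\sigma$-centred \cite{Fremlin}.
\end{remark}

\section{Stone-dual consequences and open problems}\label{sec:dual}

Fix $n\geqslant1$, let $B$ be given by Theorem~B, and put $K=\Ult(B)$. Then $K$ is a zero-dimensional openly generated compactum of weight $\beth_n(\aleph_1)$. Radon measures are finite and, unless called signed, non-negative. Banach spaces are real. Theorem~C is the conjunction of the next three propositions.

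\begin{proposition}\label{prop:supports}
The support of every Radon measure on $K$ is nowhere dense and extremally disconnected. Moreover, $C(K)$ is a Grothendieck space.
\end{proposition}

\begin{proof}
The support of $\mu$ is the Stone space of $B/\calN(\mu)$. It is extremally disconnected by Theorem~B(2) and nowhere dense by Theorem~B(3).

Let $(\mu_r)$ be a weak$^*$ null sequence in $C(K)^*$. It is bounded, so we may form $S=\supp\sum_r2^{-r}|\mu_r|$. By Tietze's theorem, $(\mu_r)$ is weak$^*$ null in $C(S)^*$. Grothendieck proved that $C(S)$ is a Grothendieck space whenever $S$ is an extremally disconnected compactum \cite{Grothendieck}. Thus $(\mu_r)$ is weakly null in the subspace $C(S)^*$ of $C(K)^*$.
\end{proof}

A Radon measure with full support gives a strictly convex norm, namely the sum of the supremum norm and the $L_2$-norm; see \cite{Herer} for this connection. We now exclude all strictly convex norms on $C(K)$. The proof stabilises a supremum of norms, as in the arguments of Day and Bourgain \cite{Day,Bourgain}, and uses an almost disjoint family in the manner of \cite{HaydonGrothendieck}.

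\begin{proposition}\label{prop:convex}
The space $C(K)$ has no equivalent strictly convex norm.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be an equivalent norm, and let $\calS$ be the family of supports of Radon measures on $K$. Any countably many members of $\calS$ are contained in a single one. For $S\in\calS$ put
\[
 Y(S)=\{f\in C(K):\|f\|_\infty\leqslant1,\ f\rest S=0\},
 \qquad M(S)=\sup_{f\in Y(S)}\|f\|.
\]
The function $M(\cdot)$ is non-increasing, so it attains its infimum $M$ at some $S_*=\supp\sigma_*$. Then $M(S)=M$ for all $S\in\calS$ containing $S_*$.

Consider the directed set $I=\{S\in\calS:S\supseteq S_*\}\times\omega$. Locally constant functions are dense in $Y(S)$. So for each $i=(S,k)\in I$ we can choose a locally constant $f_i\in Y(S)$ and a signed measure $\mu_i$, of norm at most one for the dual of $\|\cdot\|$, such that $\mu_i(f_i)>M-2^{-k}$. The variations $|\mu_i|$ are uniformly bounded. Let $\calU$ be an ultrafilter on $I$ containing all sets $\{i:i\geqslant i'\}$, and let $\tau$ be the weak$^*$ limit of $|\mu_i|$ along $\calU$.

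We choose indices $i_r=(S_r,k_r)$ recursively for $r<\omega$. Write $f_r,\mu_r$ for $f_{i_r},\mu_{i_r}$, and let $U_r$ be the clopen set on which $f_r\neq0$. We require
\[
 k_r\geqslant r,\qquad
 S_r\supseteq\supp\tau\cup\bigcup_{s<r}\supp|\mu_s|,\qquad
 |\mu_r|\Bigl(\bigcup_{s<r}U_s\Bigr)<2^{-r}.
\]
The clopen set $\bigcup_{s<r}U_s$ misses $\supp\tau$, so $\calU$-almost every index meets all three requirements. The clopen sets $O_r=U_r\setminus\bigcup_{s<r}U_s$ are pairwise disjoint and miss $S_*$. Since $O_s$ misses $\supp|\mu_r|$ for $s>r$, we have
\begin{equation}\label{eq:hump}
 \int_{O_r}f_r\,d\mu_r>M-2^{1-r},
 \qquad
 |\mu_r|\Bigl(\bigcup_{s\neq r}O_s\Bigr)<2^{-r}.
\end{equation}

Put $\sigma=\sigma_*+\sum_r2^{-r}|\mu_r|$ and $S=\supp\sigma$. By Proposition~\ref{prop:supports}, $S$ is extremally disconnected and $S\neq K$. For $P\subseteq\omega$ let
\[
 W_P=S\cap\bigcup_{r\in P}O_r,\qquad\partial_P=\overline{W_P}\setminus W_P .
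\]
A finite change of $P$ does not change $\partial_P$, and disjoint open subsets of $S$ have disjoint closures. Hence $\partial_P\cap\partial_{P'}=\emptyset$ whenever $P\cap P'$ is finite. An uncountable almost disjoint family therefore contains an infinite set $P$ with $\sigma(\partial_P)=0$.

Bounded continuous functions on dense open subsets of an extremally disconnected compactum extend continuously to the whole space. So there is $h\in C(S)$ with $\|h\|_\infty\leqslant1$ which equals $f_r$ on $S\cap O_r$ for $r\in P$ and vanishes outside $\overline{W_P}$. It vanishes $\sigma_*$-almost everywhere, and hence on $S_*$.

Let $f\in C(K)$ be any extension of $h$ with $\|f\|_\infty\leqslant1$. Then $f\in Y(S_*)$, so $\|f\|\leqslant M$. On the other hand, $|\mu_r|(\partial_P)=0$ and \eqref{eq:hump} give
\[
 \|f\|\geqslant\mu_r(f)>M-3\cdot2^{-r}\qquad(r\in P).
\]
Thus $\|f\|=M$. These extensions form a convex set, which has more than one element because $S\neq K$. So $\|\cdot\|$ is constant on a non-degenerate segment.
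\end{proof}

\begin{proposition}\label{prop:subspaces}
Every closed subspace $X$ of $C(K)$ of density at most $\aleph_n$ embeds isometrically in $C(2^{\omega_n})$. Consequently, $X$ has an equivalent strictly convex norm, and $X$ is a Grothendieck space only if it is reflexive.
\end{proposition}

\begin{proof}
The space $X$ lies in the closed span of at most $\aleph_n$ indicators of clopen sets. By Corollary~\ref{cor:small}, these sets belong to a projective subalgebra of cardinality at most $\aleph_n$, which embeds in the free algebra on $\omega_n$ generators. This gives the isometric embedding. The product measure on $2^{\omega_n}$ then provides a strictly convex norm.

Suppose that $X\subseteq C(2^{\omega_n})$ is a Grothendieck space, and let $X_0$ be a separable closed subspace of $X$. The members of $X_0$ depend on a fixed countable set of coordinates. Integrating out the other coordinates defines an operator from $X$ into a separable space which is the identity on $X_0$. Every operator from a Grothendieck space into a separable space is weakly compact (see \cite{GonzalezKania}), so $X_0$ is reflexive. As $X_0$ was arbitrary, $X$ is reflexive.
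\end{proof}

In particular, if $\mathfrak c<\aleph_\omega$, then there is an infinite-dimensional Grothendieck space $C(K)$ whose Grothendieck subspaces of density at most $\mathfrak c$ are all reflexive.

By the Hewitt--Marczewski--Pondiczery theorem, dyadic compacta of weight at most $\mathfrak c$ are separable. For openly generated compacta the corresponding statement is undecidable.

\begin{corollary}\label{cor:separable}
The statement that every openly generated compactum of weight at most $\mathfrak c$ is separable holds under CH and fails if $2^{\aleph_1}=\mathfrak c$. It is therefore independent of ZFC.
\end{corollary}

\begin{proof}
Openly generated compacta of weight at most $\aleph_1$ are Dugundji compacta \cite{ShchepinKappa,ShchepinFunctors}. They are therefore dyadic \cite{HaydonDugundji}, and hence separable. If $2^{\aleph_1}=\mathfrak c$, then for $n=1$ the space $K$ has weight $\mathfrak c$. It is not separable, since a separable compactum is the support of a purely atomic measure.
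\end{proof}

The corollary does not cover the case $\aleph_1<\mathfrak c<2^{\aleph_1}$.

\begin{problem}
Is CH equivalent to the separability of all openly generated compacta of weight at most $\mathfrak c$?
\end{problem}

The cardinal $2^{\aleph_1}$ enters our construction because $G_1$ lists all functions $E\to\omega$. Remark~\ref{rem:sharp} leaves open whether it is needed when $2^{\aleph_1}>\mathfrak c^+$.

\begin{problem}
Does ZFC prove that some algebra with $(\fn)$ of cardinality at most $\mathfrak c^+$ carries no strictly positive measure?
\end{problem}

\end{document}
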